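\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}

\title{A short proof that homogeneous braids are visually prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Feller, Lewark and Orbegozo Rodriguez that closures of homogeneous braids are visually prime. A decomposition sphere yields a path in the Seifert surface whose two push-offs spell the same word in the regions of the diagram. Counting the occurrences of one pair of consecutive crossings shows that a shortest such path stays in a single Seifert disk, where it gives a decomposition circle. The proof uses no fibrations, Murasugi sums or right-veering monodromies.
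\end{abstract}

\maketitle

\section{Introduction}

A connected sum of links is easy to draw, but it can be hard to recognize in an arbitrary diagram. Some diagrams cannot hide it: whenever the link is not prime, a circle meeting the diagram in two points exhibits a decomposition. Such diagrams are called \emph{visually prime}. Menasco proved that alternating diagrams have this property~\cite{Men84}, Cromwell did so for closures of positive braids~\cite{Cro93}, and Ozawa for all positive diagrams~\cite{Oza02}. Cromwell conjectured it for every diagram on which Seifert's algorithm produces a surface of minimal genus. For closed braids, this concerns the \emph{homogeneous} words, those in which no Artin generator $\sigma_i$ occurs together with its inverse. That case was settled by Feller, Lewark and Orbegozo Rodriguez.

\begin{theorem}[{\cite[Theorem~1.1]{FLO24}}]\label{thm:main}
Let $D$ be the diagram obtained by closing a homogeneous braid word, and suppose that the link $L$ it represents is not prime. Then $D$ has a decomposition circle that gives rise to a decomposition sphere for~$L$.
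\end{theorem}

This note gives a short, self-contained proof. The definitions are those of~\cite{FLO24} and are recalled in Section~\ref{sec:spheres}. In particular, $L$ may be split and $D$ may have nugatory crossings.

\subsection*{A primeness criterion in a free group}
Let $\Sigma$ be the surface produced by Seifert's algorithm. A path $\gamma$ in $\Sigma$ with endpoints on $L$ can be pushed off to either side of~$\Sigma$. Recording the regions of $D$ through which the two push-offs pass gives two elements $w_+(\gamma)$ and $w_-(\gamma)$ of the free group on the regions. We call $\gamma$ \emph{balanced} if they agree, \emph{essential} if it is not homotopic into $L$ relative to its endpoints, and a \emph{chord} if it lies in one Seifert disk.

\begin{proposition}\label{prop:chord}
Let $D$ be the closure of a homogeneous braid word. If $\Sigma$ contains an essential balanced path, then it contains an essential balanced chord.
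\end{proposition}

Decomposition spheres give essential balanced paths, and essential balanced chords give decomposition circles, so Theorem~\ref{thm:main} follows.

\subsection*{Relation to earlier work}
The proof in~\cite{FLO24} reduces to non-split words that cannot be destabilized, and then views $\Sigma$ as a fiber surface~\cite{Sta78} assembled by Murasugi sums. Summands of equal sign are handled with the right-veering order on arcs, as in Ito's proof for positive braids~\cite{Ito22}. Summands of opposite sign require a criterion for fixed arcs in Murasugi sums, and an induction over trees of open books combines the two cases. The same authors later obtained a second proof by extending these tools to partial monodromies of incompressible surfaces~\cite{FLO25}. None of this machinery is used here, nor are the preliminary reductions or the earlier visual primeness theorems. On the other hand, we do not recover the results of those papers on general Murasugi sums and on alternative links.

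Several of our ingredients are borrowed. Studying the arc in which a decomposition sphere meets a Seifert surface is the usual approach~\cite{Oza02,Ito22,FLO24,FLO25}, and the arguments of Section~\ref{sec:spheres} are standard. Words in the regions come from Dehn's presentation of the link group, and the complements of surfaces like $\Sigma$ are cut along regions in~\cite{FKP13}. The new step is the count that proves Proposition~\ref{prop:chord}. It was suggested by the lemma on chords in a polygon in~\cite[Section~3]{FLO24}, which also rests on a process that cannot terminate.

\subsection*{Structure of the paper}
Section~\ref{sec:outline} is an outline. Section~\ref{sec:paths} defines the words $w_\pm$ and proves Proposition~\ref{prop:chord}. Section~\ref{sec:spheres} deduces Theorem~\ref{thm:main}.

\section{Outline of the proof}\label{sec:outline}

\subsection*{Step 1: From a sphere to a word}
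A decomposition sphere meets $\Sigma$ in an essential arc $\gamma$ and possibly some circles. The rest of the sphere provides a homotopy between the push-offs of~$\gamma$, so $w_+(\gamma)=w_-(\gamma)$.

\subsection*{Step 2: Reading the word in two ways}
Homogeneity makes the regions of $D$ the vertices of two forests $T_+$ and~$T_-$, in which they are joined by the crossings. The sequence of crossings visited by $\gamma$ is recovered from $w_+(\gamma)$ by following geodesics in~$T_+$, and also from $w_-(\gamma)$ by following geodesics in~$T_-$.

\subsection*{Step 3: Counting}
Suppose a shortest essential balanced path is not a chord. Its starting point singles out two crossings $d$ and~$u$. If the pair $d,u$ occurs $N$ times in one reading, then it occurs at least $N+1$ times in the other, which is absurd. Example~\ref{ex:eight} shows this for the figure-eight knot.

\section{Balanced paths in the Seifert surface}\label{sec:paths}

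\subsection{Preliminaries on diagrams, paths and words}\label{sec:prelim}
Draw $D$ on $S^2\subset S^3$ with its Seifert circles $C_1,\dots,C_n$ horizontal and numbered from bottom to top, so that consecutive circles touch at the crossings. \emph{Layer $i$} is the part of $S^2$ between $C_i$ and~$C_{i+1}$; its crossings are the letters $\sigma_i^{\pm1}$. Layers $0$ and $n$ are the polar caps. A \emph{region} is a component of $S^2\setminus D$, and an \emph{edge} is a component of $D$ minus its crossings. An edge $e\subset C_i$ has a region $e^+$ above it, in layer~$i$, and a region $e^-$ below it, in layer~$i-1$.

At a crossing $x$ of layer~$i$, the overstrand joins an edge $\lo x\subset C_i$ to an edge $\hi x\subset C_{i+1}$. The regions on the two sides of $x$ in its layer are $\lo x^+$ and~$\hi x^-$; see Figure~\ref{fig}. In particular,
\begin{equation}\label{eq:sides}
\lo x^+\neq\hi x^-\quad\text{if the layer of $x$ has more than one region.}
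\end{equation}
Homogeneity says that in each layer the overstrands all rise to the right or all rise to the left. A region has at most one crossing at its left end and at most one at its right end. Hence
\begin{equation}\label{eq:inj}
\text{the maps $x\mapsto\lo x^+$ and $x\mapsto\hi x^-$ are injective.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=.8pt]
\begin{scope}[shift={(-2.9,1)}]
\draw (-1,-1)--(1,1);
\draw (-1,1)--(-.13,.13) (.13,-.13)--(1,-1);
\node at (-1.2,-1) {$\lo x$};
\node at (1.2,1) {$\hi x$};
\node at (-.75,0) {$\lo x^+$};
\node at (.85,0) {$\hi x^-$};
\node at (.05,.75) {$\hi x^+$};
\node at (.05,-.75) {$\lo x^-$};
\end{scope}
\draw (0,1)--(.8,1)--(1.4,2)--(6,2);
\draw (0,2)--(.8,2)--(1.02,1.63);
\draw (1.18,1.37)--(1.4,1)--(2.4,1)--(3,0)--(3.3,0);
\draw (0,0)--(2.4,0)--(2.62,.37) (2.78,.63)--(3,1)--(3.3,1);
\draw[dotted] (3.3,0)--(3.9,0) (3.3,1)--(3.9,1);
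\draw (3.9,1)--(4.2,1)--(4.8,0)--(6,0);
\draw (3.9,0)--(4.2,0)--(4.42,.37) (4.58,.63)--(4.8,1)--(6,1);
\node at (.78,1.5) {$u$};
\node at (2.38,.5) {$d$};
\node at (4.18,.5) {$y$};
\node at (1.9,1.2) {$e$};
\node at (5.4,1.2) {$p$};
\node at (3.6,1.55) {$R$};
\node at (1.1,.45) {$Q$};
\node at (5.5,.5) {$p^-$};
\node[right] at (6,0) {$C_{i-1}$};
\node[right] at (6,1) {$C_i$};
\node[right] at (6,2) {$C_{i+1}$};
\end{tikzpicture}
\caption{Left: edges and regions at a crossing $x$ whose overstrand rises to the right. Right: the configuration found in the proof of Proposition~\ref{prop:chord}. Possibly $d=y$.}
\label{fig}
\end{figure}

The surface $\Sigma$ consists of a stack of disks $\Delta_1,\dots,\Delta_n$ behind~$S^2$, spanning the circles~$C_i$, and a half-twisted band at each crossing. It need not be connected. Away from the crossings, $L=\partial\Sigma$ coincides with~$D$. We mark one such point on each edge and give it the name of the edge.

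By a \emph{path} we mean a path in $\Sigma$ between marked points. Homotopies of paths fix the endpoints. For edges $e,f\subset C_i$, the \emph{chord} $[e,f]$ is the path from $e$ to $f$ in~$\Delta_i$, which is unique up to homotopy. The \emph{overpass} at $x$ is the piece of the overstrand between $\lo x$ and~$\hi x$. It can be traversed as an \emph{ascent} or as a \emph{descent}, and we denote it by $x$ in both cases. Every path is homotopic to one of the form
\[
\gamma=c_0\,x_1\,c_1\cdots x_m\,c_m
\]
with chords $c_t$ and overpasses~$x_t$. We call $\gamma$ \emph{reduced} if consecutive crossings $x_t,x_{t+1}$ are always distinct. This can be arranged, since otherwise $x_tc_tx_{t+1}$ is contractible.

The boundary of a thin regular neighborhood of $\Sigma$ consists of two copies of~$\Sigma$, glued along a copy of~$L$. One runs above all the disks~$\Delta_i$, the other below them. A path $\gamma$ thus has \emph{push-offs} $\gamma^+$ (above) and $\gamma^-$ (below) in $S^3\setminus\Sigma$. They have the same endpoints, and they coincide if $\gamma$ lies in~$L$.

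In each band, collapse the short arc joining the two strands to a point. This does not change the complement of~$\Sigma$, and it turns $\Sigma$ into a union of disks that meets $S^2$ exactly in~$D$. So the regions form a properly embedded two-sided surface in $S^3\setminus\Sigma$. Follow $\gamma^\pm$, writing $R$ whenever it passes through a region $R$ from front to back, and $R^{-1}$ whenever it passes from back to front. The result is an element $w_\pm(\gamma)$ of the free group on the regions. It depends only on the homotopy class of $\gamma^\pm$ in $S^3\setminus\Sigma$, and it is multiplicative under concatenation. As in the introduction, $\gamma$ is \emph{balanced} if $w_+(\gamma)=w_-(\gamma)$. Every path in $L$ is balanced.

No part of $\Sigma$ lies in front of an overpass or a marked point, so their push-offs stay in front of the regions. The push-off $[e,f]^\pm$ goes to the back through~$e^\pm$, follows the disk, and returns through~$f^\pm$. Therefore
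\begin{equation}\label{eq:words}
w_\pm(x)=1\qquad\text{and}\qquad w_\pm([e,f])=e^\pm\,(f^\pm)^{-1}.
\end{equation}
We call the chord $[e,f]$ \emph{$\pm$-active} if $e^\pm\neq f^\pm$.

\subsection{Two forests}
Let $T_\pm$ be the graph whose vertices are the regions and in which each crossing $x$ joins $\lo x^\pm$ to $\hi x^\pm$, ascending one layer. A \emph{geodesic} is a walk that never uses the same crossing twice in a row.

\begin{lemma}\label{lem:forest}
A geodesic in $T_+$ consists of ascents followed by descents, and a geodesic in $T_-$ consists of descents followed by ascents; either part may be empty. Both graphs are forests. In particular, a geodesic is determined by its endpoints, and these are distinct unless it is empty.
\end{lemma}

\begin{proof}
By~\eqref{eq:inj}, at most one crossing ascends from any vertex of~$T_+$. So a geodesic cannot ascend right after descending, and a cycle could have no lowest vertex. The argument for $T_-$ is symmetric.
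\end{proof}

\begin{lemma}\label{lem:reading}
Let $\gamma$ be a reduced path from $p$ to~$q$, and fix a sign~$\pm$. Let $[e_1,f_1],\dots,[e_\ell,f_\ell]$ be its $\pm$-active chords in order, and set
\[
U_j=e_j^\pm,\qquad V_j=f_j^\pm,\qquad V_0=p^\pm,\qquad U_{\ell+1}=q^\pm.
\]
Removing these chords cuts $\gamma$ into $\ell+1$ pieces, its \emph{$\pm$-stretches}.
\begin{enumerate}[label=(\roman*)]
\item The crossings of the $j$-th $\pm$-stretch form the geodesic in $T_\pm$ from $V_{j-1}$ to~$U_j$.
\item The freely reduced word for $w_\pm(\gamma)$ is $U_1V_1^{-1}\cdots U_\ell V_\ell^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every chord $[e,f]$ in a stretch has $e^\pm=f^\pm$. So the crossings of the stretch form a walk in $T_\pm$ with the stated endpoints. It is a geodesic because $\gamma$ is reduced. The word in~(ii) represents $w_\pm(\gamma)$ by~\eqref{eq:words}, and $U_j\neq V_j$ by definition. For $2\leq j\leq\ell$, the $j$-th stretch contains a crossing, so $V_{j-1}\neq U_j$ by Lemma~\ref{lem:forest}.
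\end{proof}

For a balanced reduced path, the regions $U_1,V_1,\dots,U_\ell,V_\ell$ are thus the same for both signs, and (i) describes its sequence of crossings in two ways. The following example, which is not needed for the proof, shows how the two can conflict.

\begin{example}\label{ex:eight}
The figure-eight knot is the closure of $(\sigma_1\sigma_2^{-1})^2$. Name its crossings $d',u,d,u'$ from left to right, with overstrands rising to the left in layer~$1$ and to the right in layer~$2$. Let $Q,Q'$ be the regions below $u,u'$, and let $R,R'$ be those above $d,d'$. Suppose a balanced reduced path starts on the edge between $d$ and~$u'$, and its word starts with~$R$. The path must begin with the geodesic in $T_-$ from $Q'$ to~$R$, which is $d',d,u$. Each occurrence of $d',d,u$ contributes $Q(Q')^{-1}R(R')^{-1}$ to~$w_+$. In turn, each subword $(Q')^{-1}R$ of $w_-$ calls for a non-initial occurrence of $d',d,u$. So the path can never end.
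\end{example}

\subsection{Proof of Proposition~\ref{prop:chord}}

\begin{proof}
Choose an essential balanced path $\gamma=c_0x_1\cdots x_mc_m$ with $m$ minimal. It is reduced. Suppose for a contradiction that $m\geq1$, and let $p$ be its starting point. We first observe that
\begin{equation}\label{eq:min}
\text{no edge $e$ incident to $x_1$ has both $e^+=p^+$ and $e^-=p^-$.}
\end{equation}
Indeed, such an edge lies on the same Seifert circle as~$p$. Let $\lambda$ be the path that follows $L$ from $e$ through the crossing $x_1$ to the next marked point. Then $\gamma$ is homotopic to $[p,e]\,\lambda\,\gamma'$, where $\gamma'$ has $m-1$ overpasses. Since $[p,e]$ and $\lambda$ are balanced, so is~$\gamma'$. By minimality, neither $[p,e]$ nor $\gamma'$ is essential. But then $\gamma$ is not essential either.

\smallskip
\emph{Finding the crossings $u$ and~$d$.}
By~\eqref{eq:min}, the chord $c_0$ is active for at least one sign. Turning the picture upside down exchanges the signs and preserves homogeneity, so we may assume that $c_0$ is $+$-active. Let $U_1V_1^{-1}\cdots U_\ell V_\ell^{-1}$ be the reduced word for $w_+(\gamma)=w_-(\gamma)$. Its first letter is $R:=p^+$. The layer of~$R$, say layer~$i$, has more than one region because $c_0$ is $+$-active. By homogeneity, the crossing $u$ at one of the two ends of $R$ satisfies $\hi u^-=R$. Exchanging the words left and right if necessary, we assume that it is the left end. Let $e\subset C_i$ be the leftmost edge along the bottom of~$R$, and put $Q:=e^-=\lo u^-$; see Figure~\ref{fig}. Thus $u$ is the only crossing that descends from $R$ in~$T_-$, and it leads to~$Q$.

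By Lemma~\ref{lem:reading}, the sequence $x_1,x_2,\dots$ begins with the geodesic in $T_-$ from~$p^-$, in layer $i-1$, to~$R$. If $p^-=Q$, then $x_1=u$, and $e$ violates~\eqref{eq:min}. So $p^-\neq Q$. The geodesic is therefore not a single ascent, and by Lemma~\ref{lem:forest} it starts with a descent. This means that $\hi{x_1}^{\,-}=p^-$.

Since $p\neq e$, the edge $p$ lies to the right of $e$ along the bottom of~$R$. So the right end $d$ of $e$ and the left end $y$ of $p$ are crossings of layer~$i-1$. If the overstrands of that layer rose to the right, we would have $\hi y=p$. Then $x_1=y$ by~\eqref{eq:inj}, and $p$ itself would violate~\eqref{eq:min}. Hence they rise to the left, and $\hi d=e$. Layers $i$ and $i-1$ both have more than one region, so~\eqref{eq:sides} gives
\begin{equation}\label{eq:du}
\hi d^{\,+}=R=\hi u^-\neq\lo u^+
\qquad\text{and}\qquad
\lo u^-=Q=\hi d^{\,-}\neq\lo d^+.
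\end{equation}
These two crossings have the following property.
\begin{itemize}
\item[$(*)$] \emph{If $V\neq Q$ is a region below layer~$i$, then any geodesic in $T_-$ from $V$ to $R$ ends with~$d,u$.}
\end{itemize}
Indeed, by Lemma~\ref{lem:forest}, a non-empty geodesic in $T_-$ that ends at least as high as it starts must end with an ascent. So the last step is the only ascent to~$R$, namely~$u$. What remains is a non-empty geodesic from $V$ to~$Q$. For the same reason, it ends with the only ascent to~$Q$, namely~$d$.

\smallskip
\emph{Counting.}
Let $N$ be the number of indices $t$ with $(x_t,x_{t+1})=(d,u)$. For each such~$t$, both overpasses are ascents, and $c_t=[\hi d,\lo u]$ is $+$-active by~\eqref{eq:du}. Say it is the $j$-th $+$-active chord. Then $U_j=R$, and $j\geq2$ because $c_0$ is the first one. The geodesic in $T_+$ from $V_{j-1}$ to $U_j$ ends with the ascent~$d$, so it consists of ascents only. Hence $V_{j-1}$ is either $\lo d^+$ or a region below layer~$i-1$. In both cases it lies below layer $i$ and differs from~$Q$. By~$(*)$ and Lemma~\ref{lem:reading}, the last two crossings of the $j$-th $-$-stretch are~$d,u$.

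Different indices $t$ give different indices $j\geq2$, so we have found the pair $d,u$ in $N$ different $-$-stretches other than the first. By $(*)$ with $V=p^-$, it occurs in the first one too. Thus $N\geq N+1$, a contradiction.
\end{proof}

\section{Decomposition spheres}\label{sec:spheres}

\subsection{Preliminaries on decompositions}
Let $S\subset S^3$ be a sphere that meets $L$ transversely in two points. For each of the two balls $B$ that it bounds, $L\cap B$ has one arc component~$a$. The sphere is a \emph{decomposition sphere} if for neither ball the arc $a$ is boundary parallel in $B\setminus(L\setminus a)$. The link is \emph{prime} if it has no decomposition sphere.

Let $C\subset S^2$ be a circle that meets $D$ transversely in two points away from the crossings. It \emph{gives rise to} a sphere as above by capping it off in front of and behind~$S^2$. It is a \emph{decomposition circle} if on neither side of $C$ the diagram has a component that is an arc without crossings. Such an arc would be boundary parallel, so a circle that gives rise to a decomposition sphere is automatically a decomposition circle.

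\subsection{Spheres and arcs}
We need the well-known incompressibility of~$\Sigma$, which can be read off from the words.

\begin{lemma}\label{lem:incompressible}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A loop in $\Sigma$ is contractible in $\Sigma$ if one of its push-offs is contractible in $S^3\setminus\Sigma$.
\item A loop in $S^3\setminus\Sigma$ is contractible there if it is contractible in $S^3\setminus L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non-contractible loop is freely homotopic to a closed reduced path $\gamma$ with at least one overpass. If $w_\pm(\gamma)=1$, then by Lemma~\ref{lem:reading} its crossings form a non-empty geodesic from a vertex of $T_\pm$ to itself. This contradicts Lemma~\ref{lem:forest}.

(ii) Make a contracting map of a disk transverse to~$\Sigma$, so that the preimage of $\Sigma$ consists of circles. By~(i), an innermost circle maps to a loop that contracts in~$\Sigma$. Redefining the map by a push-off of this contraction removes the circle. Repeat until no circle is left.
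\end{proof}

\begin{lemma}\label{lem:spheres}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $L$ is not prime, then $\Sigma$ contains an essential balanced path.
\item A sphere $S$ that meets $\Sigma$ transversely in a single essential arc $c$ is a decomposition sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a decomposition sphere $S$ transverse to~$\Sigma$. Then $S\cap\Sigma$ consists of one arc $\gamma$ and some circles. The two push-offs of $\gamma$ form the boundary of a thin neighborhood of $\gamma$ in~$S$. This loop bounds a disk in $S\setminus L$, so the push-offs are homotopic in $S^3\setminus\Sigma$ by Lemma~\ref{lem:incompressible}(ii). Extending $\gamma$ along $L$ to marked points therefore gives a balanced path.

If it were not essential, $\gamma$ would cut off a disk $E$ from~$\Sigma$, with $\partial E=\gamma\cup a$ for an arc $a\subset L$. The interior of $E$ meets $S$ in circles, each of which bounds a disk in $S\setminus\gamma$. Surgering $E$ along these disks, innermost first, gives a disk with the same boundary whose interior misses $S\cup L$. So $a$ is boundary parallel in the complement of the rest of~$L$, a contradiction.

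(ii) Suppose that, for a ball $B$ bounded by~$S$, the arc $a$ is boundary parallel in $B\setminus(L\setminus a)$. Arcs in $S$ with the same endpoints are isotopic, so $K=a\cup c$ bounds a disk in $B$ that misses $L\setminus a$. A regular neighborhood of this disk in $B$ is a ball $B'$ that meets $L$ only in the unknotted arc~$a$. Linking number with $K$ identifies $\pi_1(B'\setminus a)$ with~$\mathbb Z$.

Push $K$ slightly into the interior of $\Sigma\cap B$ and then off~$\Sigma$, obtaining a loop $K'\subset B'$. It has linking number zero with $\partial(\Sigma\cap B)$, since it misses $\Sigma\cap B$. All components of $\partial(\Sigma\cap B)$ other than $K$ lie outside~$B'$, so $K'$ has linking number zero with~$K$. Hence $K'$ is contractible in $B'\setminus a\subset S^3\setminus L$. By Lemma~\ref{lem:incompressible}, $K$ is contractible in~$\Sigma$. So $c$ is homotopic to~$a$, and is not essential.
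\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemma~\ref{lem:spheres}(i) and Proposition~\ref{prop:chord}, some disk $\Delta_i$ contains an essential balanced chord $c=[e,f]$. Since $c$ is essential, $e\neq f$, and we may take $c$ to be properly embedded. By~\eqref{eq:words}, the word $w_+(c)$ involves only regions of layer~$i$, and $w_-(c)$ only regions of layer~$i-1$. Being equal, both are trivial. Thus $e^+=f^+$ and $e^-=f^-$.

Join the endpoints of $c$ by an arc $\alpha_+$ in the region $e^+$ and by an arc $\alpha_-$ in the region~$e^-$. The circle $C=\alpha_+\cup\alpha_-$ meets $D$ transversely in two points. Behind~$S^2$, the loops $\alpha_+\cup c$ and $\alpha_-\cup c$ bound disks with interiors disjoint from~$\Sigma$, one above $\Delta_i$ and one below it. Together with a disk spanning $C$ in front of~$S^2$, they form a sphere that arises from $C$ and meets $\Sigma$ exactly in~$c$. By Lemma~\ref{lem:spheres}(ii) it is a decomposition sphere, and so $C$ is the required decomposition circle.
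\end{proof}

\begin{thebibliography}{FLO25}

\bibitem[Cro93]{Cro93}
P.~R. Cromwell, \emph{Positive braids are visually prime}, Proc. London Math. Soc. (3) \textbf{67} (1993), 384--424.

\bibitem[FKP13]{FKP13}
D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Math., vol.~2069, Springer, 2013.

\bibitem[FLO24]{FLO24}
P.~Feller, L.~Lewark, and M.~Orbegozo Rodriguez, \emph{Homogeneous braids are visually prime}, 2024, arXiv:2408.15730.

\bibitem[FLO25]{FLO25}
P.~Feller, L.~Lewark, and M.~Orbegozo Rodriguez, \emph{Monodromies of surfaces in 3-manifolds, right-veeringness, and primeness of links}, 2025, arXiv:2509.09615.

\bibitem[Ito22]{Ito22}
T.~Ito, \emph{A note on HOMFLY polynomial of positive braid links}, Internat. J. Math. \textbf{33} (2022), arXiv:2005.13188.

\bibitem[Men84]{Men84}
W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

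\bibitem[Oza02]{Oza02}
M.~Ozawa, \emph{Closed incompressible surfaces in the complements of positive knots}, Comment. Math. Helv. \textbf{77} (2002), 235--243.

\bibitem[Sta78]{Sta78}
J.~R. Stallings, \emph{Constructions of fibred knots and links}, Algebraic and geometric topology, Proc. Sympos. Pure Math., vol.~32, Part~2, Amer. Math. Soc., 1978, pp.~55--60.

\end{thebibliography}

\end{document}
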